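\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ques}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Paths of ergodic homeomorphisms]{The ergodic homeomorphisms in an isotopy class form a path-connected set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a compact connected topological manifold of dimension $n\geq 2$, possibly with boundary. A Borel probability measure $\mu$ on $M$ is \emph{good} if it has no atoms, has full support and vanishes on $\partial M$. Normalized volume is the basic example. The homeomorphisms preserving such a measure form a Polish group $\HH=\HH(M,\mu)$ in the uniform topology. The books \cite{AP} and \cite{G} describe the dynamics of its typical elements.

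This article is about the topology of the subsets of $\HH$ that are defined by ergodic properties. The first result on such a set is classical.

\begin{thm*}[Oxtoby--Ulam \cite{OU}]
The ergodic homeomorphisms form a dense $G_\delta$ subset of $\HH$.
\end{thm*}

Katok and Stepin \cite{KS} proved the same for weak mixing. Alpern \cite{A} extended it to every isomorphism invariant property that holds on a dense $G_\delta$ set of automorphisms of a Lebesgue space. At the other extreme one can prescribe the isomorphism type itself. For an invertible measure preserving transformation $T$ of the unit interval, put
\[ \HH_T=\{f\in\HH : (M,\mu,f)\text{ is measurably isomorphic to }T\}. \]

\begin{thm*}[Lind--Thouvenot \cite{LT}]
If $M$ is the $2$-torus and $T$ is ergodic of finite entropy, then $\HH_T$ is not empty.
\end{thm*}

The restrictions on the manifold and on the entropy have since been removed.

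\begin{thm*}[Chandgotia--Meyerovitch \cite{CM}]
For generic $f\in\HH$, every ergodic $T$ is isomorphic to $(M,\nu,f)$ for some invariant measure $\nu$ of full support. Consequently $\HH_T$ is not empty.
\end{thm*}

These results leave open whether two isotopic ergodic homeomorphisms can be joined by a path of ergodic homeomorphisms. Genericity does not decide this, since a residual set need not contain any nonconstant path. Problems of this kind have been studied for transitive interval maps \cite{KMS}, but we know of no earlier treatment for $\HH$. Our main result gives a positive answer, even within a single isomorphism class and for families with any finite number of parameters. Recall that $T$ is \emph{aperiodic} if its periodic points have measure zero.

\begin{thm}\label{thm:main}
Let $T$ be aperiodic, let $S$ be a compact metric space of finite covering dimension, and let $f:S\to\HH$ be continuous. Then there is a continuous map $F:S\times[0,1]\to\HH$ such that $F(s,0)=f(s)$ and $F(s,t)\in\HH_T$ for all $s\in S$ and all $t>0$.
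\end{thm}

\begin{cor}\label{cor:main}
Let $\mathcal{P}\subset\HH$ be any set that contains $\HH_T$ for some aperiodic $T$. Then $\mathcal{P}$ is dense in $\HH$ and locally path-connected, and the inclusion of $\mathcal{P}$ in $\Homeo(M)$ is a weak homotopy equivalence. In particular, two elements of $\mathcal{P}$ are joined by a path in $\mathcal{P}$ if and only if they are isotopic.
\end{cor}

The corollary applies to the ergodic, the weakly mixing and the mixing homeomorphisms, and to the Bernoulli homeomorphisms of any given entropy in $(0,\infty]$. For instance, the mixing homeomorphisms of the $2$-sphere that preserve area and orientation have the weak homotopy type of $SO(3)$.

The assumption $n\geq2$ is necessary. The ergodic length preserving homeomorphisms of the circle are the irrational rotations, and these form a totally disconnected set. Aperiodicity cannot be dropped either, as $\HH_T$ is a single point when $T$ is the identity.

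\subsection*{Outline of proof}
As in \cite{LT}, we first realize $T$ by an auxiliary good invariant measure, and then change coordinates so that this measure becomes $\mu$. The change of coordinates can be made continuous in the parameter by combining theorems of Fathi, Effros and Michael. So the main task is to find a continuous family of auxiliary measures.

For one homeomorphism, such a measure can be built by copying orbit segments onto taller and taller Rokhlin towers; compare \cite{QS} and \cite{CM}. The orbit segments come from topological horseshoes, which can be created by small perturbations \cite{Y}, \cite{GL}. In a family two difficulties appear. A horseshoe made for one parameter is destroyed when the parameter moves. Moreover, even where suitable orbits exist, they need not vary continuously.

We handle the first difficulty with a single perturbation that serves a whole compact family. Its horseshoes are built on thin spherical shells, each with a very small hole. We arrange that two well separated strands run from the inside of a shell to the outside. At any given parameter at most one of them can slip through the hole, so the other one crosses the shell.

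For the second difficulty we do not try to choose orbits continuously. Each choice made at one parameter is still a choice of pseudo-orbits at nearby parameters. We pass from one choice to another by transferring columns of a tower gradually, which is continuous in measure. The errors are then reduced by the next perturbation.

\medskip
Section~\ref{sec:measures} collects the results on $\HH$ that we use. Section~\ref{sec:models} introduces approximate realizations of $T$ and states the perturbation result, and Section~\ref{sec:gluing} assembles approximate realizations into continuous families. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:connecting}. The perturbation is constructed in Section~\ref{sec:explicit}.

\subsection*{Questions}
The dimension of $S$ matters only in the final change of coordinates.
\begin{ques}
Does Theorem~\ref{thm:main} hold when $S=\HH$ and $f$ is the identity map?
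\end{ques}
Our perturbations are small only in the uniform topology, and they are designed to create horseshoes. They give no information on the following two problems.
\begin{ques}
Can any two isotopic ergodic area preserving $C^\infty$ diffeomorphisms of a surface be joined by a path of such diffeomorphisms that is continuous in the $C^\infty$ topology?
\end{ques}
\begin{ques}
Do the minimal homeomorphisms of the $2$-torus that are isotopic to the identity form a path-connected set?
\end{ques}

\section{Good Measures and Homeomorphism Groups}\label{sec:measures}

Fix a metric $d$ on $M$, and write $B(x,r)$ for open balls. We give $\Homeo(M)$ the complete metric
\[ D(f,g)=\sup_x d(fx,gx)+\sup_x d(f^{-1}x,g^{-1}x), \]
and we put $\|g\|=\sup_x d(gx,x)$. The sets $\{\|g\|<r\}$ form a neighborhood basis of the identity, and $\HH$ is a closed subgroup. Probability measures on $M$ carry the weak topology, which is induced by the metric
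\[ W(m,m')=\sup\Big\{\int\varphi\,dm-\int\varphi\,dm' : \varphi\text{ is $1$-Lipschitz}\Big\}. \]
Note that $W$ is convex in each variable.

\begin{thm}[Oxtoby--Ulam \cite{OU}; for manifolds see \cite{F}, \cite{AP}]\label{thm:ou}
If $m$ and $m'$ are good measures on a compact connected manifold $Y$, then there is a homeomorphism $h$ of $Y$ that fixes $\partial Y$ pointwise and satisfies $h_*m=m'$.
\end{thm}

A \emph{round ball} is a closed coordinate ball $Q\subset M\setminus\partial M$, together with a homeomorphism onto a closed Euclidean ball that takes $\mu|_Q$ to Lebesgue measure. By Theorem~\ref{thm:ou}, every coordinate ball whose boundary has measure zero can be made round. So every point of $M\setminus\partial M$ lies in the interior of arbitrarily small round balls.

\begin{thm}[Fathi \cite{F}]\label{thm:fathi}
The group $\HH$ is locally contractible, and its inclusion in $\Homeo(M)$ is a weak homotopy equivalence.
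\end{thm}

A family $\mathcal{C}$ of subsets of a metric space $Y$ is \emph{equi-$LC^m$} if the following holds. For every $y\in\bigcup\mathcal{C}$ and every neighborhood $U$ of $y$ there is a neighborhood $V$ of $y$ such that, for all $C\in\mathcal{C}$, every map of a sphere of dimension at most $m$ into $C\cap V$ is null-homotopic in $C\cap U$.

\begin{thm}[Michael {\cite[Theorem 1.2]{M}}]\label{thm:michael}
Let $\Sigma$ be a compact metric space of dimension at most $m+1$, and let $\mathcal{C}$ be an equi-$LC^m$ family of nonempty closed subsets of a complete metric space $Y$. Let $\Phi:\Sigma\to\mathcal{C}$ be such that $\{\sigma:\Phi(\sigma)\cap U\neq\emptyset\}$ is open for every open $U\subset Y$. Then every continuous selection of $\Phi$ over a closed set $A\subset\Sigma$ extends to a continuous selection over a neighborhood of $A$.
\end{thm}

Fathi \cite{F} proved a version of Theorem~\ref{thm:ou} with parameters, for measures that have the same null sets. Our measures need not have the same null sets, so we use the following substitute.

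\begin{lem}\label{lem:lift}
Let $\Sigma$ be a compact metric space of finite dimension and let $A\subset\Sigma$ be closed. Let $\sigma\mapsto\nu_\sigma$ be a continuous family of good measures with $\nu_\sigma=\mu$ on $A$. Then on a neighborhood of $A$ there is a continuous family $h_\sigma\in\Homeo(M)$ with $(h_\sigma)_*\mu=\nu_\sigma$ and with $h_\sigma=\mathrm{id}$ on $A$.
\end{lem}
\begin{proof}
The good measures form a $G_\delta$ set of probability measures, and hence a Polish space. The Polish group $\Homeo(M)$ acts on it continuously, and by Theorem~\ref{thm:ou} transitively. Effros' theorem \cite{E} says that the orbit maps of such an action are open. Thus $h\mapsto h_*\mu$ is open, and
\[ \Phi(\sigma)=\{h:h_*\mu=\nu_\sigma\} \]
satisfies the openness hypothesis of Theorem~\ref{thm:michael}. Its values are left cosets of $\HH$, and these are closed.

It remains to see that the left cosets are equi-$LC^m$ for all $m$. Let $U$ be a neighborhood of $y\in\Homeo(M)$. Choose neighborhoods $V$ of $y$ and $E$ of the identity with $VE\subset U$. By Theorem~\ref{thm:fathi} there is a neighborhood $E'$ of the identity such that $\HH\cap E'$ is contractible in $\HH\cap E$. Shrink $V$ so that $V^{-1}V\subset E'$. If a coset $C$ meets $V$ in a point $h$, then $C\cap V\subset h(\HH\cap E')$. This set is contractible in $h(\HH\cap E)\subset C\cap U$.
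\end{proof}

\section{Chains, Towers and Models}\label{sec:models}

\subsection{Chains}
It is convenient to use pseudo-orbits in which each jump is made before the map is applied.

\begin{defin}
A \emph{$\delta$-chain} of length $m$ for $f\in\HH$ is a sequence $x_0,\dots,x_m$ in $M$ with $d(x_i,f^{-1}x_{i+1})<\delta$ for $0\leq i<m$.
\end{defin}

\begin{lem}\label{lem:bridge}
For every $\delta>0$ there is an $L$ such that, for every $f\in\HH$, any two points of $M$ are joined by a $\delta$-chain of length exactly $L$.
\end{lem}
\begin{proof}
Let $c=\inf_p\mu(B(p,\delta/2))$, which is positive. Let $A_i$ be the set of endpoints of $\delta$-chains of length $i$ that start at a given point, and let $A_i'$ be its open $\delta$-neighborhood. Then $A_{i+1}=f(A_i')$. If $A_i'\neq M$, then by connectedness some point $p$ has distance exactly $\delta/2$ from $A_i$. The ball $B(p,\delta/2)$ lies in $A_i'\setminus A_i$, so $\mu(A_{i+1})\geq\mu(A_i)+c$. Hence $A_L=M$ for every $L>1+1/c$.
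\end{proof}

The next proposition is the geometric input to the proof. It is established in Section~\ref{sec:explicit}. What matters is that $\delta$ does not depend on $\epsilon$, and that one map $g$ works for all of $\KK$.

\begin{prop}\label{prop:trace}
For every $r>0$ there is a $\delta(r)>0$ with the following property. For every compact set $\KK\subset\HH$ and every $\epsilon>0$ there is a $g\in\HH$ with $\|g\|<r$ such that, for every $f\in\KK$ and every $\delta(r)$-chain $x_0,\dots,x_m$ for $f$, some $y\in M$ satisfies
\[ d\big((fg)^iy,x_i\big)<\epsilon\qquad\text{for }0\leq i\leq m. \]
\end{prop}

\subsection{Models}
From now on $T$ is a fixed aperiodic automorphism of $X=[0,1)$ with Lebesgue measure $\lambda$. We ignore null subsets of $X$. Let $\LL$ be the space of measurable maps $X\to M$, with the complete metric
\[ \rho(\pi,\pi')=\int d(\pi(x),\pi'(x))\,d\lambda(x). \]
For $\pi\in\LL$ put $e(\pi)=W(\pi_*\lambda,\mu)$. Then $|e(\pi)-e(\pi')|\leq\rho(\pi,\pi')$.

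\begin{defin}
A \emph{$\delta$-model} for $f\in\HH$ is a map $\pi\in\LL$ with finite range such that $d(\pi(x),f^{-1}\pi(Tx))<\delta$ for almost every $x$.
\end{defin}

Fix a basis $U_1,U_2,\dots$ of nonempty open subsets of $M$. Let $\OO_k$ be the set of $\pi\in\LL$ such that
\begin{enumerate}[i)]
\item $\pi_*\lambda(U_j)>0$ for all $j\leq k$,
\item $\pi_*\lambda(\partial M)<2^{-k}$, and
\item $\int|\varphi(\pi(x))-x|\,d\lambda(x)<2^{-k}$ for some continuous $\varphi:M\to[0,1]$.
\end{enumerate}
The sets $\OO_k$ are open in $\LL$, and they decrease with $k$.

\begin{lem}\label{lem:iso}
If $\pi\in\bigcap_k\OO_k$, then $\nu=\pi_*\lambda$ is good and $\pi$ is an isomorphism of measure spaces from $(X,\lambda)$ to $(M,\nu)$.
\end{lem}
\begin{proof}
Let $\varphi_k$ be the functions given by iii), and put $\varphi=\limsup\varphi_k$. The errors are summable, so $\varphi(\pi(x))=x$ almost everywhere. Thus $\pi$ is an isomorphism with inverse $\varphi$, and in particular $\nu$ has no atoms. Conditions i) and ii) give the other two properties of a good measure.
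\end{proof}

\subsection{Towers}
By a standard form of Rokhlin's lemma, for every $N$ there is a set $B\subset X$ that meets almost every orbit and whose return times lie in $[N,2N)$. (Take $B$ maximal up to null sets among the sets that are disjoint from their first $N-1$ images.) We call this a \emph{tower of height $N$} with \emph{base} $B$. If $x\in B$ has return time $m$, then $x,Tx,\dots,T^{m-1}x$ is a \emph{column}. The columns partition $X$, and $\lambda(B)\leq 1/N$.

\begin{defin}
Given a tower, a map $p\in\LL$ is \emph{adapted} to $f\in\HH$ if it has finite range and $p(Tx)=f(p(x))$ whenever $Tx\notin B$.
\end{defin}

We have two sources of adapted maps.

\begin{lem}\label{lem:adapted}
Fix a tower and $\epsilon>0$.
\begin{enumerate}[i)]
\item For every $f\in\HH$ there is a map $p$ adapted to $f$ with $e(p)\leq\epsilon$.
\item Let $g$ be given by Proposition~\ref{prop:trace} for $r$, $\KK$ and $\epsilon$. If $\pi$ is a $\delta(r)$-model for $f\in\KK$, then there is a map $p$ adapted to $fg$ with $\rho(p,\pi)\leq\epsilon$.
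\end{enumerate}
\end{lem}
\begin{proof}
i) Let $N$ be the height. Since $f$ preserves $\mu$, there is a finitely supported probability measure $m$ with $W(f^i_*m,\mu)\leq\epsilon$ for $0\leq i<2N$. Define $p$ on $B$ so that it has distribution $m$ on each set where the return time is constant. Extend it along columns by $p(T^ix)=f^i(p(x))$. Then $p_*\lambda$ is a convex combination of the measures $f^i_*m$.

ii) The values of $\pi$ along a column form a $\delta(r)$-chain for $f$, and only finitely many chains occur. Replace each of them by an orbit segment of $fg$ that stays $\epsilon$-close to it.
\end{proof}

\section{Gluing Models}\label{sec:gluing}

In this section we turn arbitrary choices of adapted maps, one for each parameter, into a continuous family of models. We begin with a way to take convex combinations in $\LL$.

\begin{lem}\label{lem:mix}
Fix a tower and maps $q_1,\dots,q_m\in\LL$ with finite range. To every probability vector $a=(a_1,\dots,a_m)$ one can assign a map $q_a\in\LL$ so that the following hold.
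\begin{enumerate}[i)]
\item On each column, $q_a$ agrees with some $q_i$ for which $a_i>0$.
\item $\lambda\{q_a\neq q_{a'}\}\to0$ as $a'\to a$.
\item $(q_a)_*\lambda=\sum_ia_i(q_i)_*\lambda$, and $\rho(q_a,q_j)=\sum_ia_i\rho(q_i,q_j)$ for all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Partition $B$ into finitely many sets according to the return time and the values of all the $q_i$ along the column. Choose $\xi:B\to[0,1)$ that is uniformly distributed on each of these sets, and extend it to be constant along columns. Then $\xi$ is uniformly distributed on $X$ and independent of $(q_1,\dots,q_m)$. Put
\[ q_a(x)=q_i(x)\quad\text{if}\quad a_1+\dots+a_{i-1}\leq\xi(x)<a_1+\dots+a_i. \]
Properties i) and ii) are clear, and iii) follows from independence.
\end{proof}

\begin{prop}\label{prop:glue}
Let $\Sigma$ be a compact metric space, let $\sigma\mapsto F_\sigma\in\HH$ be continuous, and let $\delta,\eta>0$ and $k\geq1$. Then there is a tower with the following property.

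Suppose that for every $\sigma\in\Sigma$ we are given a map $p_\sigma$ adapted to $F_\sigma$ and an open neighborhood $V_\sigma$ of $\sigma$. Put $J(\sigma)=\{\tau\in\Sigma:\sigma\in V_\tau\}$. Then there is a continuous map $\sigma\mapsto\pi_\sigma\in\OO_k$ such that $\pi_\sigma$ is a $\delta$-model for $F_\sigma$ and
\begin{align}
e(\pi_\sigma)&\leq\eta+\sup_{\tau\in J(\sigma)}e(p_\tau),\label{eq:glue-e}\\
\rho(\pi_\sigma,\pi)&\leq\eta+3\sup_{\tau\in J(\sigma)}\rho(p_\tau,\pi)\qquad\text{for every }\pi\in\LL.\label{eq:glue-rho}
\end{align}
\end{prop}
\begin{proof}
Let $L$ be given by Lemma~\ref{lem:bridge} for $\delta/2$. Take a tower whose height $N$ satisfies $N>(k+2)L$ and $(k+2)L\diam(M)/N\leq\eta/4$. Fix a point $o\in M$ and points $u_j\in U_j$ for $j\leq k$.

We first modify each $p_\sigma$ so that all columns begin at $o$. Consider a column with $l$ points, on which $p_\sigma$ takes the values $y_0,\dots,y_{l-1}$. Form a $\delta/2$-chain of length $l$ for $F_\sigma$ as follows. Go from $o$ to $y_L$ in $L$ steps, and follow the $y_i$ up to the index $l-(k+1)L$. Then go to $u_1,\dots,u_k$ and $o$ in turn, using $L$ steps each time. We choose the connecting chains to depend only on $\sigma$ and their endpoints.

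The first $l$ terms of these chains define a map $q_\sigma$ with finite range. It equals $o$ on $B$, and it is a $\delta/2$-model for $F_\sigma$. At most $(k+2)L$ values in each column have changed, so $\rho(q_\sigma,p_\sigma)\leq\eta/4$.

Being a $\delta/2$-model amounts to finitely many strict inequalities. So there is an open neighborhood $V'_\sigma\subset V_\sigma$ of $\sigma$ such that $q_\sigma$ is a $\delta/2$-model for $F_{\sigma'}$ whenever $\sigma'\in V'_\sigma$. Choose a finite subcover $V'_{\sigma_1},\dots,V'_{\sigma_m}$ and a partition of unity $a(\sigma)=(a_1(\sigma),\dots,a_m(\sigma))$ subordinate to it. Apply Lemma~\ref{lem:mix} to the maps $q_i=q_{\sigma_i}$. They all agree on $B$, so $q_{a(\sigma)}$ is a $\delta/2$-model for $F_\sigma$. It takes each of the values $u_1,\dots,u_k$ in every column.

Next we record the position of $x$ in the value of the model. Let $A$ be the union of the ranges of the $q_i$, and choose an injection
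\[ \iota:A\times\{0,\dots,2^{k+1}-1\}\to M\setminus\partial M. \]
We take each $\iota(y,l)$ so close to $y$ that $d(\iota(y,l),y)<\min(\eta,\delta)/4$, that $d(F_\sigma^{-1}\iota(y,l),F_\sigma^{-1}y)<\delta/4$ for all $\sigma$, and that $\iota(u_j,l)\in U_j$. Define
\[ \pi_\sigma(x)=\iota\big(q_{a(\sigma)}(x),\lfloor2^{k+1}x\rfloor\big). \]
This is a $\delta$-model for $F_\sigma$, and it is continuous in $\sigma$ by Lemma~\ref{lem:mix} ii). It satisfies the first two conditions in the definition of $\OO_k$. For the third, take a continuous function $\varphi:M\to[0,1]$ with $\varphi(\iota(y,l))=2^{-k-1}l$.

Finally, if $a_i(\sigma)>0$ then $\sigma_i\in J(\sigma)$. So \eqref{eq:glue-e} follows from Lemma~\ref{lem:mix} iii) and the convexity of $W$. For \eqref{eq:glue-rho}, let $R$ be the supremum on its right hand side. Then $\rho(q_i,\pi)\leq R+\eta/4$ whenever $a_i(\sigma)>0$. Choosing one index $j$ with $a_j(\sigma)>0$, we get
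\[ \rho(\pi_\sigma,\pi)\leq\frac\eta4+\sum_ia_i(\sigma)\rho(q_i,q_j)+\rho(q_j,\pi)\leq\frac\eta4+3\Big(R+\frac\eta4\Big).\qedhere \]
\end{proof}

\section{Connecting a Family to an Isomorphism Class}\label{sec:connecting}

Let $S$ be a compact metric space and let $f:S\to\HH$ be continuous. We put $\Sigma=S\times[0,1]$ and write $\sigma=(s,t)$ for its points.

\begin{thm}\label{thm:measures}
There are continuous families $F_\sigma\in\HH$ and $\nu_\sigma$, $\sigma\in\Sigma$, where $\nu_\sigma$ is a good $F_\sigma$-invariant measure, such that
\begin{enumerate}[i)]
\item $F_\sigma=f(s)$ and $\nu_\sigma=\mu$ if $t=0$, and
\item $(M,\nu_\sigma,F_\sigma)$ is isomorphic to $T$ if $t>0$.
\end{enumerate}
\end{thm}
\begin{proof}
For $k\geq1$ we construct continuous families $F^k_\sigma\in\HH$ and $\pi^k_\sigma\in\LL$, and positive numbers $r_k$, $\delta_k$ and $\epsilon_k$, with the following properties.
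\begin{enumerate}[(a)]
\item $F^k_{(s,0)}=f(s)$.
\item Every $g\in\HH$ with $\|g\|<r_k$ is the endpoint of a path $(g_u)_{0\leq u\leq1}$ in $\HH$ with $g_0=\mathrm{id}$ and $D(F^k_\sigma g_u,F^k_\sigma)\leq2^{-k}$ for all $\sigma$ and $u$.
\item $\delta_k=\min(\delta(r_k),2^{-k})$, and $\pi^k_\sigma$ is a $\delta_k$-model for $F^k_\sigma$.
\item The closed ball of radius $2\epsilon_k$ about each $\pi^k_\sigma$ lies in $\OO_k$.
\end{enumerate}
Consecutive stages will be related as follows.
\begin{enumerate}[(a)]
\setcounter{enumi}{4}
\item $\epsilon_{k+1}\leq\epsilon_k/2$, and $D(F^{k+1}_\sigma,F^k_\sigma)\leq2^{-k}$ for all $\sigma$.
\item $\rho(\pi^{k+1}_\sigma,\pi^k_\sigma)\leq\epsilon_k$ if $t\geq2^{-k}$.
\item $e(\pi^{k+1}_\sigma)\leq e(\pi^k_\sigma)+\epsilon_k$ for all $\sigma$, and $e(\pi^{k+1}_\sigma)\leq\epsilon_k$ if $t\leq2^{-k-2}$.
\end{enumerate}
The choices are made in the order $F^k$, $r_k$, $\delta_k$, $\pi^k$, $\epsilon_k$. Once $F^k$ is known, a number $r_k$ as in (b) exists by Theorem~\ref{thm:fathi} and the compactness of $\Sigma$. Once $\pi^k$ is known and takes values in the open set $\OO_k$, every small enough $\epsilon_k$ satisfies (d). So we only have to describe $F^k$ and $\pi^k$.

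To start, let $F^1_\sigma=f(s)$. Proposition~\ref{prop:glue}, applied to any adapted maps from Lemma~\ref{lem:adapted} i), gives $\pi^1$.

Suppose that stage $k$ is complete, and put $\eta=\epsilon_k/7$. Apply Proposition~\ref{prop:trace} with $r=r_k$, $\KK=\{F^k_\sigma:\sigma\in\Sigma\}$ and $\epsilon=\eta$. We obtain a map $g$, and by (b) a path $(g_u)$. Define
\[ F^{k+1}_\sigma=F^k_\sigma\,g_{u(t)},\qquad u(t)=\min(1,2^{k+1}t). \]
This satisfies (a) and the estimate in (e).

Now take the tower that Proposition~\ref{prop:glue} provides for $F^{k+1}$, $\delta_{k+1}$, $\eta$ and $k+1$. We use Lemma~\ref{lem:adapted} to choose maps $p_\sigma$ adapted to $F^{k+1}_\sigma$. If $t\geq2^{-k-1}$, then $F^{k+1}_\sigma=F^k_\sigma g$, and part ii) gives $\rho(p_\sigma,\pi^k_\sigma)\leq\eta$. We call these parameters \emph{late}. At the other parameters, which we call \emph{early}, part i) gives $e(p_\sigma)\leq\eta$. Put
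\[ V_\sigma=\{\sigma'=(s',t'):|t'-t|<2^{-k-2},\ \rho(\pi^k_{\sigma'},\pi^k_\sigma)<\eta\}, \]
and let $\pi^{k+1}$ be the family given by Proposition~\ref{prop:glue}.

If $\tau\in J(\sigma)$ is late, then $\rho(p_\tau,\pi^k_\sigma)\leq2\eta$. When $t\geq2^{-k}$ every $\tau\in J(\sigma)$ is late, so \eqref{eq:glue-rho} gives (f). For all $\sigma$ and all $\tau\in J(\sigma)$, early or late, we have $e(p_\tau)\leq e(\pi^k_\sigma)+2\eta$. When $t\leq2^{-k-2}$ every $\tau\in J(\sigma)$ is early. So \eqref{eq:glue-e} gives both parts of (g), and the construction is complete.

\smallskip
By (e), the families $F^k$ converge uniformly to a continuous family $F_\sigma\in\HH$, and $F_{(s,0)}=f(s)$. By (e) and (f), the families $\pi^k$ converge locally uniformly on $S\times(0,1]$ to a continuous family $\pi_\sigma$, and
\[ \rho(\pi_\sigma,\pi^k_\sigma)\leq2\epsilon_k\qquad\text{if }t\geq2^{-k}. \]
Fix $\sigma$ with $t>0$. By (d), $\pi_\sigma$ lies in $\OO_k$ for all large $k$, and hence for all $k$. By (c) we have $\rho(\pi^k_\sigma,(F^k_\sigma)^{-1}\circ\pi^k_\sigma\circ T)\leq2^{-k}$. Since $(F^k_\sigma)^{-1}$ converges uniformly and $\pi^k_\sigma$ converges in measure, it follows that
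\[ F_\sigma\circ\pi_\sigma=\pi_\sigma\circ T. \]
By Lemma~\ref{lem:iso}, $\nu_\sigma=(\pi_\sigma)_*\lambda$ is a good invariant measure, and $\pi_\sigma$ is an isomorphism from $T$ to $(M,\nu_\sigma,F_\sigma)$.

The measures $\nu_\sigma$ vary continuously for $t>0$. If $0<t\leq2^{-k-2}$, then (g) gives
\[ W(\nu_\sigma,\mu)\leq\epsilon_k+\epsilon_{k+1}+\dots\leq2\epsilon_k. \]
So the family remains continuous when we put $\nu_{(s,0)}=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F_\sigma$ and $\nu_\sigma$ from Theorem~\ref{thm:measures}, and apply Lemma~\ref{lem:lift} with $A=S\times\{0\}$. As $S$ is compact, the resulting family $h_\sigma$ is defined on $S\times[0,t_0]$ for some $t_0>0$. The homeomorphisms $h_\sigma^{-1}F_\sigma h_\sigma$ preserve $\mu$ and depend continuously on $\sigma$. They equal $f(s)$ when $t=0$, and they lie in $\HH_T$ when $t>0$. It remains only to rescale $t$.
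\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The case where $S$ is a point shows that $\mathcal{P}$ is dense and meets every path component of $\HH$. Now let $S$ be a closed unit ball of positive dimension, and let $f:S\to\HH$ map $\partial S$ into $\mathcal{P}$. With $F$ as in Theorem~\ref{thm:main}, the maps
\[ f_c(s)=F\big(s,c(1-|s|)\big),\qquad0\leq c\leq1, \]
form a homotopy of $f$ relative to $\partial S$. For $c>0$ they take values in $\mathcal{P}$. Hence the inclusion of $\mathcal{P}$ in $\HH$ is a weak homotopy equivalence. By Theorem~\ref{thm:fathi}, so is its inclusion in $\Homeo(M)$.

If $f$ takes values in an open set $U\subset\HH$, then so does $f_c$ for small $c$. Thus $U\cap\mathcal{P}$ is path-connected whenever $U$ is open and path-connected. By Theorem~\ref{thm:fathi} these sets $U$ form a basis for the topology of $\HH$.
\end{proof}

\section{Explicitly Producing the Perturbation}\label{sec:explicit}

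In this section we prove Proposition~\ref{prop:trace}. We need a lemma on moving finitely many points, which goes back to \cite{OU}.

\begin{lem}\label{lem:points}
For every $r>0$ there is a $\beta(r)>0$ with the following property. If $p_1,\dots,p_m,q_1,\dots,q_m$ are distinct points of $M\setminus\partial M$ with $d(p_i,q_i)<\beta(r)$, then some $\kappa\in\HH$ satisfies $\|\kappa\|<r$ and $\kappa(p_i)=q_i$ for all $i$.
\end{lem}
\begin{proof}
Since $M$ has dimension $n$, it has arbitrarily fine finite open covers that split into $n+1$ families of pairwise disjoint sets \cite{O}. Take such a cover by sets of diameter less than $r/(n+1)$. Passing to components and to a finite subcover, we may assume that its members are connected. Let $\beta(r)$ be a Lebesgue number.

For each $i$ choose a member of the cover that contains $p_i$ and $q_i$. Remove from it the boundary of $M$ and the other $2m-2$ points. What remains is a connected open set, because $n\geq2$. The elements of $\HH$ with compact support in this set act on it with open orbits, as one sees in a round ball. So they act transitively, and one of them, $\kappa_i$, takes $p_i$ to $q_i$.

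Let $\kappa$ be the composition of the $\kappa_i$, taken one family at a time. Then $\kappa(p_i)=q_i$. The maps belonging to one family preserve each of its members and fix all other points. Together they move every point by less than $r/(n+1)$, and so $\|\kappa\|<r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
Put $\delta=\delta(r)=\min(\beta(r/2)/4,\,r/2)$, and let $\KK$ and $\epsilon$ be given. The elements of $\KK$ and their inverses are equicontinuous. So after decreasing $\epsilon$ we may assume that $\epsilon<\delta$ and that
\begin{equation}\label{eq:modulus}
d(x,y)<\epsilon\quad\text{implies}\quad d(f^{-1}x,f^{-1}y)<\delta\quad\text{for all }f\in\KK.
\end{equation}

Choose finitely many disjoint round balls $Q_j$ of diameter less than $\epsilon$, and points $w_j\notin Q_j$, such that for every $x\in M$ there is a $j$ with $Q_j\cup\{w_j\}\subset B(x,\epsilon)$. We identify $Q_j$ with the Euclidean ball $\{|x|\leq2R_j\}$, and write $z_j$ for its center. Choose $\alpha>0$ such that, for all $j$,
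\[ B(z_j,2\alpha)\subset\{x\in Q_j:|x|<R_j\}\qquad\text{and}\qquad B(w_j,2\alpha)\cap Q_j=\emptyset. \]

\smallskip
\textbf{Step 1: Two strands for each ball.}
Let $c_j:[0,1]\to Q_j$ be an affine parametrization of a segment in the interior of $Q_j$. Put $I_1=[0,\frac13]$ and $I_2=[\frac23,1]$. Choose $\eta>0$ such that $d(x,y)<\eta$ implies $d(fx,fy)<\alpha$ for all $f\in\KK$.

For each $j$ and each $a\in\{1,2\}$, choose a finite $\eta$-dense subset of $B(z_j,3\delta)$, and the same number of points on $c_j(I_a)$. We can take all these points to be distinct and to lie off $\partial M$. Match the points on $c_j(I_a)$ with those of the $\eta$-dense set. Matched points are less than $4\delta$ apart, so Lemma~\ref{lem:points} gives a $\kappa\in\HH$ with $\|\kappa\|<r/2$ that realizes all the matchings. Therefore
\begin{equation}\label{eq:dense}
\text{the arc $f\kappa c_j(I_a)$ meets $B(y,\alpha)$ whenever $f\in\KK$ and $f^{-1}y\in B(z_j,3\delta)$.}
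\end{equation}
The arcs $f\kappa c_j(I_1)$ and $f\kappa c_j(I_2)$ are disjoint. Since $\KK$ is compact, there is a $\gamma>0$ such that their distance is at least $3\gamma$ for all $f\in\KK$ and all $j$.

\smallskip
\textbf{Step 2: Shells with small holes.}
Let $b>0$ be small, and let $\Theta$ be a small open round cap in the unit sphere. We divide the \emph{shell} $\{R_j\leq|x|\leq R_j+b\}$ in $Q_j$ into the \emph{hole}, where $x/|x|\in\Theta$, and the remaining closed set $P_j$. Fix $\Theta$ so small that, for all small $b$, every hole has diameter less than $\gamma$ in the metric $d$.

Let $\Delta$ be the closed unit ball in $\RR^{n-1}$, and put $Z=\Delta\times[0,1]$. In polar coordinates Lebesgue measure is a product measure, and the complement of $\Theta$ has a radial parametrization by $\Delta$ with constant Jacobian. So there is a smooth parametrization $\phi_j:Z\to P_j$ with constant Jacobian that takes $\Delta\times\{0\}$ and $\Delta\times\{1\}$ into the inner and outer spheres of the shell.

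Let $\phi_j'$ be an affine map of $Z$ onto a right circular cylinder, with $\phi_j'(0,u)=c_j(u)$. We choose its radius and orientation so that $\phi_j'$ has the same Jacobian as $\phi_j$. The radius tends to zero with $b$. So we can fix $b$ so small that the cylinder lies in the interior of $Q_j$ and
\begin{equation}\label{eq:thin}
d\big(f\kappa\phi_j'(v,u),f\kappa c_j(u)\big)<\min(\alpha,\gamma)
\end{equation}
for all $f\in\KK$, all $(v,u)\in Z$ and all $j$.

Both $\phi_j$ and $\phi_j'$ extend to smooth embeddings of a smooth closed ball that contains $Z$. By the disc theorem \cite{P}, there is a diffeomorphism $\theta_j$ of $Q_j$, equal to the identity near $\partial Q_j$, with $\theta_j\phi_j=\phi_j'$. It preserves volume on $P_j$. Let $Y_j$ be $Q_j$ with the interior of the cylinder removed. This is a compact connected manifold. On $Y_j$, Lebesgue measure and its image under $\theta_j$ have the same total mass, and both are good after normalization. By Theorem~\ref{thm:ou} we can therefore postcompose $\theta_j$ with a homeomorphism supported in $Y_j$ so that the result preserves volume.

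Doing this in every $Q_j$ and extending by the identity, we obtain $\psi\in\HH$ with $\psi\phi_j=\phi_j'$ for all $j$ and $\|\psi\|<\epsilon$. We put
\[ g=\kappa\psi. \]
Then $g\in\HH$ and $\|g\|<r$.

\smallskip
\textbf{Step 3: One of the strands crosses.}
A \emph{crossing} of $P_j$ is a path in $P_j$ with one endpoint on each of the two spheres that bound the shell. We claim the following.

\emph{Let $f\in\KK$, and suppose that $f^{-1}z_l$ and $f^{-1}w_l$ lie in $B(z_j,3\delta)$. Then the image under $fg$ of any crossing of $P_j$ has a subpath that is a crossing of $P_l$.}

In the coordinates $(v,u)$ given by $\phi_j$, the coordinate $u$ runs between $0$ and $1$ along the crossing. So for $a=1,2$ there is a subpath on which the range of $u$ is exactly $I_a$. Let $\omega_a$ be its image under $fg$. By \eqref{eq:thin}, each of the sets $\omega_a$ and $f\kappa c_j(I_a)$ lies in the $\min(\alpha,\gamma)$-neighborhood of the other. Thus $\omega_1$ and $\omega_2$ are at distance at least $\gamma$, and one of them, say $\omega_a$, misses the hole in $Q_l$.

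By \eqref{eq:dense} and \eqref{eq:thin}, the path $\omega_a$ meets both $B(z_l,2\alpha)$ and $B(w_l,2\alpha)$. The first of these sets lies inside the shell of $Q_l$, and the second lies outside. So $\omega_a$ has a subpath that stays in the shell and joins its two boundary spheres. This subpath misses the hole, and hence it is a crossing of $P_l$. The claim follows.

\smallskip
\textbf{Step 4: Following a chain.}
Let $x_0,\dots,x_m$ be a $\delta$-chain for $f\in\KK$. Choose indices $j(i)$ with $Q_{j(i)}\cup\{w_{j(i)}\}\subset B(x_i,\epsilon)$. If $y$ is $z_{j(i+1)}$ or $w_{j(i+1)}$, then by \eqref{eq:modulus}
\[ d(f^{-1}y,z_{j(i)})\leq d(f^{-1}y,f^{-1}x_{i+1})+d(f^{-1}x_{i+1},x_i)+d(x_i,z_{j(i)})<3\delta. \]
So the claim applies to each pair $j(i),j(i+1)$. Start with any crossing of $P_{j(0)}$ and apply the claim $m$ times. This gives nested subpaths, the $i$-th of which is mapped by $(fg)^i$ to a crossing of $P_{j(i)}$. Any point $y$ on the last subpath satisfies $(fg)^iy\in P_{j(i)}\subset B(x_i,\epsilon)$ for $0\leq i\leq m$.
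\end{proof}

\begin{thebibliography}{KMS15}
\bibitem[A79]{A} Alpern, S: \textit{Generic properties of measure preserving homeomorphisms.} Ergodic Theory (Oberwolfach, 1978), Lecture Notes in Math. 729, Springer, 1979, 16--27.
\bibitem[AP00]{AP} Alpern, S; Prasad, V. S: \textit{Typical dynamics of volume preserving homeomorphisms.} Cambridge Tracts in Math. 139, Cambridge University Press, 2000.
\bibitem[CM21]{CM} Chandgotia, N; Meyerovitch, T: \textit{Borel subsystems and ergodic universality for compact $\mathbb{Z}^d$-systems via specification and beyond.} Proc. Lond. Math. Soc. (3) 123 (2021), 231--312.
\bibitem[E65]{E} Effros, E. G: \textit{Transformation groups and $C^*$-algebras.} Ann. of Math. (2) 81 (1965), 38--55.
\bibitem[F80]{F} Fathi, A: \textit{Structure of the group of homeomorphisms preserving a good measure on a compact manifold.} Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 45--93.
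\bibitem[G12]{G} Guih\'eneuf, P.-A: \textit{Propri\'et\'es dynamiques g\'en\'eriques des hom\'eomorphismes conservatifs.} Ensaios Matem\'aticos 22, Sociedade Brasileira de Matem\'atica, 2012.
\bibitem[GL18]{GL} Guih\'eneuf, P.-A; Lefeuvre, T: \textit{On the genericity of the shadowing property for conservative homeomorphisms.} Proc. Amer. Math. Soc. 146 (2018), 4225--4237.
\bibitem[KS70]{KS} Katok, A. B; Stepin, A. M: \textit{Metric properties of measure preserving homeomorphisms.} Russian Math. Surveys 25 (1970), no. 2, 191--220.
\bibitem[KMS15]{KMS} Kolyada, S; Misiurewicz, M; Snoha, L: \textit{Spaces of transitive interval maps.} Ergodic Theory Dynam. Systems 35 (2015), 2151--2170.
\bibitem[LT77]{LT} Lind, D. A; Thouvenot, J.-P: \textit{Measure-preserving homeomorphisms of the torus represent all finite entropy ergodic transformations.} Math. Systems Theory 11 (1977/78), 275--282.
\bibitem[M56]{M} Michael, E: \textit{Continuous selections. II.} Ann. of Math. (2) 64 (1956), 562--580.
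\bibitem[O65]{O} Ostrand, P. A: \textit{Dimension of metric spaces and Hilbert's problem 13.} Bull. Amer. Math. Soc. 71 (1965), 619--622.
\bibitem[OU41]{OU} Oxtoby, J. C; Ulam, S. M: \textit{Measure-preserving homeomorphisms and metrical transitivity.} Ann. of Math. (2) 42 (1941), 874--920.
\bibitem[P60]{P} Palais, R. S: \textit{Extending diffeomorphisms.} Proc. Amer. Math. Soc. 11 (1960), 274--277.
\bibitem[QS16]{QS} Quas, A; Soo, T: \textit{Ergodic universality of some topological dynamical systems.} Trans. Amer. Math. Soc. 368 (2016), 4137--4170.
\bibitem[Y80]{Y} Yano, K: \textit{A remark on the topological entropy of homeomorphisms.} Invent. Math. 59 (1980), 215--220.
\end{thebibliography}
\end{document}
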